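# Exact vacancy order and residual entropy of the fifth-neighbour rule in Kutinaite, Ag₆Cu₁₄.₄As₇

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Correlated disorder in crystals is often summarized by a local rule, but the global consequences of such a rule are seldom known exactly. In Kutinaite, copper vacancies avoid their first four neighbour shells. This rule was recently proposed to be frustrated, with a residual entropy of 18.7 J (K·mol)⁻¹. Here we show that at one vacancy per Cu₄ tetrahedron, the filling assumed in that estimate, the rule has exactly eight solutions. All have space group $Pa\bar3$, and the residual entropy is zero. At the measured composition, we prove that the entropy lies between 8.56 and 12.26 J (K·mol)⁻¹, and that the observed positive correlation at 6.2 Å occurs in every allowed configuration. Near saturation, we prove that entropy alone selects long-range $Pa\bar3$ order, and we obtain the entropy exactly to third order in the fraction of intact tetrahedra.

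# Introduction

A local rule can leave a crystal ordered or disordered, and inspecting a few neighbours does not reveal which [1]. The ice rule leaves an extensive entropy that Pauling's local count estimates well [2]. In defective half-Heusler compounds, vacancy repulsion gives either a superstructure or short-range order, depending on composition [3].

Kutinaite has a partially vacant copper sublattice, first described in space group $Pm\bar3m$ [4]. Huynh et al. [5] found an $Fm\bar3m$ average structure with 20% vacancies on the Cu2 site, and weak F-forbidden reflections below $T_{vo}\approx300$ K. From diffraction and Monte-Carlo simulation they deduced the 5th nearest neighbour (NN) rule: no two vacancies are closer than 6.2 Å. Since a vacancy leaves two 5th NN choices in an adjacent tetrahedron, they concluded that the order is frustrated. Counting choices in one unit cell gave a residual entropy of $3.25R\ln2$. They also constructed a twinned $Pa\bar3$ solution by imposing that symmetry, but its refined vacancy content disagreed with the high-temperature value.

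This study derives the consequences of the rule without assuming any symmetry of the vacancy pattern. We classify its densest solutions, bound its correlations and entropy at the real composition, and establish an ordering transition near saturation. All results are analytical, and the proofs are given in Methods.

# Results

## Structure and vacancy ordering

### The Cu2 network of Kutinaite

Cu2 occupies Wyckoff site 32f with $x=0.1675$ and $a=11.78$ Å [5]. The Cu₄ tetrahedra form a simple cubic lattice, indexed by $\mathbf r\in\mathbb Z^3$. Their vertices lie at

$$\frac a2\left[\mathbf r+(\tfrac12,\tfrac12,\tfrac12)\right]+a\left(\tfrac14-x\right)\mathbf s,\qquad s_i=\pm1,\qquad s_1s_2s_3=-(-1)^{r_1+r_2+r_3}.\tag1$$

The same sites can be partitioned into cubes, one around each Ag₆ octahedron. A pair of vacancies on a body diagonal of such a cube will be called a *dumbbell*.

We use a periodic crystal of $M=L^3$ tetrahedra, with $L\ge4$ even. It contains $M/2$ cubes, $M/2$ formula units and $N$ vacancies. The filling is $\rho=N/M$, and Ag₆Cu₁₄.₄As₇ has $\rho=0.8$. The model that reproduced the powder reflections in Ref. [5] has energy

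$$E=\sum_{i=1}^4J_in_i,\qquad J_i>0,\tag2$$

where $n_i$ counts $i$th NN vacancy pairs. Pairs in these four shells are *forbidden*. A configuration without them obeys the 5th NN rule and is *admissible*.

### Eight solutions at saturation

An admissible configuration has $\rho\le1$. **At $\rho=1$ there are exactly eight admissible configurations, for every crystal size.** With indices taken modulo 3, they are

$$s_i(\mathbf r)=\epsilon_i(-1)^{r_{i+1}}\qquad\text{or}\qquad s_i(\mathbf r)=\epsilon_i(-1)^{r_{i-1}},\tag3$$

where the signs $\epsilon_i$ satisfy $\epsilon_1\epsilon_2\epsilon_3=-1$. We call these the *patterns*. They are the two twins of the $Pa\bar3$ structure, each with four choices of origin.

The twofold choice noted in Ref. [5] can therefore be made only once in a saturated crystal. The weakest interaction, $J_4$, is essential for this rigidity. If only the first three shells are forbidden, there are $2^{3L-1}$ saturated configurations.

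### Correlations forced at 20% vacancies

Let $P_i$ be the fraction of the $i$th NN sites of a vacancy that are also vacant, averaged over vacancies. **Every admissible configuration satisfies**

$$P_5\ge\frac32-\frac1\rho,\qquad P_6\ge2-\frac1\rho.\tag4$$

For $\rho>2/3$, 5th NN pairs are thus unavoidable. This proves what the simulations of Ref. [5] indicated.

At $\rho=0.8$ we have $P_5\ge0.25$, against 0.20 for random vacancies. The positive 6.2 Å feature in the difference pair-distribution map consequently needs no attraction at that distance. The second inequality predicts a larger guaranteed excess, $P_6\ge0.75$. At least three quarters of the vacancies belong to dumbbells of length 6.8 Å along ⟨111⟩.

## Residual entropy

Let $\Omega$ be the number of admissible configurations at filling $\rho$. The residual entropy per mole of formula units is $S(\rho)=2R\lim_{M\to\infty}M^{-1}\ln\Omega$. Eq. (3) gives $S(1)=0$. **At the measured composition,**

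$$1.030\,R\le S(0.8)\le1.4745\,R.\tag5$$

| Filling | Ref. [5], J (K·mol)⁻¹ | This work, J (K·mol)⁻¹ |
|---|---|---|
| $\rho=1$ | 18.73 (unit-cell count) | 0 |
| $\rho=0.8$ | 18.45 (inferred from calorimetry) | 8.56 to 12.26 |

Near saturation the entropy can be found exactly to third order. Write $q=1-\rho$ and $\phi(q)=-q\ln q-(1-q)\ln(1-q)$. Then

$$S=2R\left[\phi(q)+3q^3+O(q^4)\right].\tag6$$

The first term is the entropy of placing intact tetrahedra at random within one pattern. Freedom to choose a different vertex first appears at third order, because moving one vacancy off the pattern requires removing three others.

## Entropy-driven long-range order

Below saturation, the rule allows domain walls at no energy cost. For example, take blocks of $14^3$ tetrahedra separated by single layers of intact tetrahedra, and choose the pattern of each block independently. The result is admissible and has $\rho=(14/15)^3>0.8$. Larger blocks do the same for any $\rho<1$. Any equilibrium order among admissible states must therefore be selected by entropy.

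Such selection does occur. **There is a $\rho_0<1$ such that, for every $\rho\in(\rho_0,1)$ and all positive $J_1,\dots,J_4$, model (2) has exactly eight pure periodic equilibrium phases at sufficiently low temperature. Each has symmetry $Pa\bar3$.** This includes $T=0$, where equilibrium means maximal entropy among admissible states. For $k_BT>\frac34\sum_iJ_i$, the equilibrium state is unique and has symmetry $Fm\bar3m$. The model thus has a phase transition at fixed composition.

In an ordered phase the 32f site splits into 8c and 24d. Their vacancy probabilities differ by an amount $\eta>0$, and at $T=0$

$$\eta=\rho-4q^3+O(q^4).\tag7$$

The ordered phases give true Bragg peaks at F-forbidden positions. Permute the indices cyclically so that $l$ differs in parity from $h$ and $k$. For equal twin volumes and undisplaced atoms, omitting form and Debye–Waller factors,

$$I_{hkl}\propto\eta^2\sin^2(2\pi lx)\left[\cos^2(2\pi hx)\sin^2(2\pi kx)+\sin^2(2\pi hx)\cos^2(2\pi kx)\right].\tag8$$

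The (321) and (421) reflections followed in Ref. [5] are present. Reflections $(00l)$ with $l$ odd, and $(hk0)$ with both indices odd, are absent in both twins. These absences survive any atomic relaxation that preserves $Pa\bar3$.

# Discussion

The extensive degeneracy of the 5th NN rule depends on the presence of intact tetrahedra and disappears without them. The $Pa\bar3$ structure, introduced in Ref. [5] as one possible construction, is the only saturated solution and remains the equilibrium structure over a range of compositions. Solid C₆₀ undergoes the same change of space group, for which Landau theory predicts a discontinuous transition [6]. The zero-energy domain walls may also help explain why quenching fragments the order in Kutinaite.

Eq. (5) changes the interpretation of the calorimetry. At $\rho=0.8$, independent tetrahedra with at most one vacancy each have entropy $2R\ln5=26.76$ J (K·mol)⁻¹. Passing from this state to admissible configurations releases at least 14.5 J (K·mol)⁻¹, over three times the measured 4.6 J (K·mol)⁻¹. If the cold crystal obeys the rule and the anomaly measures the configurational entropy change, then the phase just above $T_{vo}$ has at most 16.9 J (K·mol)⁻¹. Its vacancies must already be strongly correlated, which diffuse scattering could test.

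Our results concern the vacancy model and do not address the metallic diamagnetism. Eqs. (4) and (5) hold at the real composition. The ordering theorem gives no numerical value of $\rho_0$, and we have not proved that it extends down to $\rho=0.8$.

# Methods

### Neighbour shells and links

Put $w=2xa$ and $u=a/2-w$. By Eq. (1), a Cartesian component of the separation of two sites has magnitude 0 or $u$ if the corresponding $r_i$ agree. It is $w$, $a/2$ or $a/2+u$ if they differ by one, and at least $a-u$ otherwise. The parity condition then gives all shells below 7 Å:

| Shell | Components | Distance (Å) | Neighbours | Position |
|---|---|---|---|---|
| 1 | $(u,u,0)$ | 2.75 | 3 | tetrahedron edge |
| 2 | $(w,0,0)$ | 3.95 | 3 | cube edge |
| 3 | $(w,u,u)$ | 4.81 | 3 | adjacent tetrahedra |
| 4 | $(w,w,0)$ | 5.58 | 3 | cube face diagonal |
| 5 | $(a/2,u,0)$ | 6.20 | 12 | adjacent tetrahedra |
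| 6 | $(w,w,w)$ | 6.84 | 1 | cube body diagonal |

Define the *link* between $\mathbf r$ and $\mathbf r+\mathbf e_i$ to be the two sites of the first tetrahedron with $s_i=+1$, together with the two sites of the second with $s_i=-1$. The table gives four facts.

1. There are $3M$ links, and each site belongs to three. The pairs within links are exactly the pairs in shells 1–3, and each such pair lies in one link.
2. Sites in tetrahedra adjacent along direction $i$ are 5th NNs exactly when their $s_i$ agree.
3. An admissible cube is intact, has one vacancy, or has one dumbbell.
4. The cubes form an fcc lattice. Each link consists of two facing edges of adjacent cubes, and each cube edge belongs to one link.

### Classification at saturation

We prove a local statement that is also needed below. *Suppose that a rectangular block of tetrahedra, with all sides at least two, contains no forbidden pair, no intact tetrahedron and no intact internal link. Then it agrees with exactly one pattern.*

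Each link in the block contains exactly one vacancy, so $s_i$ is unchanged by a step in direction $i$. By parity, that step reverses exactly one of $s_{i+1}$ and $s_{i-1}$. Label the link $+$ or $-$, respectively.

Consider a square of tetrahedra spanned by directions $i$ and $j$. Since $s_i$ is constant along both $i$-links, it reverses along both $j$-links or along neither. Opposite links of the square therefore have equal labels. A $2\times2\times2$ block thus has just one label $\chi_i$ for each direction.

Suppose $(\chi_1,\chi_2)=(+,-)$. Then direction 1 reverses $s_2$, and direction 2 reverses $s_1$. Direction 3 always reverses the product $s_1s_2$. On one of the two faces normal to direction 3, the corner $\mathbf r$ with the smallest coordinates therefore has $s_1=s_2$. There are two cases.

- If $(s_1,s_2)=(+,+)$ at $\mathbf r$, it is $(-,-)$ at $\mathbf r+\mathbf e_1+\mathbf e_2$.
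- If it is $(-,-)$ at $\mathbf r$, it is $(-,+)$ at $\mathbf r+\mathbf e_1$ and $(+,-)$ at $\mathbf r+\mathbf e_2$.

Each case gives a 4th NN pair, which is forbidden. Hence $\chi_1\le\chi_2$, and cyclic permutation gives $\chi_1\le\chi_2\le\chi_3\le\chi_1$. All labels agree, and overlapping blocks share this common label. The label and one initial vertex then determine one of the eight patterns (3).

Conversely, in each pattern $s_i$ is constant along direction $i$, so every link contains one vacancy. On each $ij$-plane one of $s_i,s_j$ is constant, so there is no 4th NN pair. All eight patterns are admissible.

At $\rho=1$, an admissible configuration has $3N=3M$ vacancy–link incidences and at most one per link. No link is intact, so the local statement proves Eq. (3). The first family with all $\epsilon_i=-1$ has vacancies at

$$\pm(x,x,x),\quad\pm(\tfrac12+x,\tfrac12-x,-x),\quad\pm(-x,\tfrac12+x,\tfrac12-x),\quad\pm(\tfrac12-x,-x,\tfrac12+x).\tag9$$

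This is site 8c of $Pa\bar3$. Face-centring translations and interchange of two axes generate the other seven patterns.

If 4th NN pairs are allowed, the label of an $i$-link still depends only on $r_i$. This leaves at most $4\cdot2^{3(L-1)}=2^{3L-1}$ configurations. That many are obtained by multiplying a pattern componentwise by $(f_2f_3,f_3f_1,f_1f_2)$, with arbitrary periodic signs $f_i(r_i)$.

### Pair correlations

In an admissible configuration, $3N$ links contain a vacancy. Each either ends on an intact tetrahedron or joins two tetrahedra whose vacancies are 5th NNs. At most $6(M-N)$ links end on intact tetrahedra, so $n_5\ge9N-6M$.

Each of the $M/2$ cubes holds at most two vacancies, so $n_6\ge N-M/2$. Substituting into $P_5=2n_5/(12N)$ and $P_6=2n_6/N$ gives Eq. (4).

### Lower bound on the entropy

A pattern has one site in each tetrahedron, one in each link and one dumbbell in each cube. An off-pattern site $v$ therefore conflicts with three pattern sites through its links. It conflicts with one more, a 4th NN, since the dumbbell of its cube consists of a 2nd NN and a 4th NN of $v$. Thus $v$ conflicts with four pattern sites, one in each shell, and with eight off-pattern sites.

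Choose $k$ mutually compatible off-pattern sites. Each choice eliminates at most nine of the $3M$ candidates, so this can be done in at least $\prod_{j<k}(3M-9j)/k!$ ways. At least $M-4k$ pattern sites remain available for the other $N-k$ vacancies. With $k=tM$, Stirling's formula gives

$$\frac S{2R}\ge t\ln9+\frac13\phi(3t)+(1-4t)\,\phi\!\left(\frac{\rho-t}{1-4t}\right).$$

At $\rho=0.8$ and $t=0.01$, the three terms exceed 0.02197, 0.04491 and 0.44826. Hence $S>1.030R$.

### Upper bound on the entropy

We bound the entropy by local conditional entropies, as in Refs. [7,8]. Give equal probability to all admissible configurations with $N$ vacancies. By symmetry, each site is vacant with probability $\rho/4$.

Reveal the cubes in lexicographic order, comparing the third coordinate first and then the second. Except for $O(L^2)$ cubes at the boundary, each has six earlier neighbours, at $\frac a2(\pm1,0,-1)$, $\frac a2(0,\pm1,-1)$ and $\frac a2(\pm1,-1,0)$.

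Name the corners of the current cube by their signs relative to its centre:

$$A_\pm=(\pm,-,-),\quad B_\pm=(\pm,+,-),\quad C_\pm=(\pm,-,+),\quad D_\pm=(\pm,+,+).$$

The edges facing earlier cubes are $\alpha=A_+A_-$, $\beta=B_+B_-$, $\gamma_\pm=A_\pm B_\pm$ and $\delta_\pm=A_\pm C_\pm$. Call such an edge *closed* if the facing edge contains a vacancy. Neither end of a closed edge may be vacant. The two sites of the facing edge exclude each other, so each edge is closed with probability $\rho/2$. The number $K$ of closed edges has mean $3\rho$.

These six edges form a square with two pendant edges. This graph has no triangle and only one cycle, so $K=0,\dots,6$ edges cover at least $0,2,3,4,4,5,6$ corners.

The four dumbbells require the triples $\{\alpha,\gamma_\pm,\delta_\pm\}$ and $\{\beta,\gamma_\pm,\delta_\mp\}$ to be open. Each edge belongs to two triples, and any two triples together contain five edges. Give a cube state with $n$ vacancies the weight $6^n$. The allowed states then obey the following upper bounds.

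| $K$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| Single-vacancy states | 8 | 6 | 5 | 4 | 4 | 3 | 2 |
| Dumbbell states | 4 | 2 | 1 | 1 | 0 | 0 | 0 |
| Total weight $Z_K$, including the intact state | 193 | 109 | 67 | 61 | 25 | 19 | 13 |

Every column satisfies $Z_K\le193\,\theta^K$, where $\theta=(61/193)^{1/3}>0.68$.

By the Gibbs inequality, any distribution on the allowed states has entropy at most $\ln Z_K-\langle n\rangle\ln6$. Average over the earlier cubes, using $\langle K\rangle=3\rho$ and $\langle n\rangle=2\rho$, and sum by the chain rule for entropy. Boundary cubes contribute only $O(L^2)$. With one cube per formula unit, we obtain

$$S(\rho)/R\le(1-\rho)\ln193+\rho\ln61-2\rho\ln6.$$

At $\rho=0.8$ the right side is $1.47442\ldots$, which completes Eq. (5).

### Equilibrium phases

We use the Pirogov–Sinai theorem [9] with Zahradník's completeness result [10]. Hard-core constraints are permitted; see Appendix B of Ref. [11].

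*Consider a periodic finite-range model on $\mathbb Z^3$ with finitely many local states, and finitely many periodic ground states, all related by symmetries of the model. Call a cell incorrect if its neighbourhood of a fixed size matches no ground state. Suppose every finite modification of a ground state raises the energy, in units of $k_BT$, by at least $\tau$ per incorrect cell. If $\tau$ exceeds a constant depending only on the geometry and the number of local states, each ground state generates a distinct extremal Gibbs state with the same symmetry. Every periodic Gibbs state is a mixture of these. They have convergent contour expansions and exponentially decaying connected correlations, and they approach the ground states as $\tau\to\infty$.*

To verify the hypothesis, let $n_t$ and $n_\ell$ count the vacancies in tetrahedron $t$ and link $\ell$. For any configuration,

$$M-N=\frac12\sum_t(1-n_t)+\frac16\sum_\ell(1-n_\ell).$$

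Let $V$ count forbidden pairs, and let $D$ count forbidden pairs, intact tetrahedra and intact links together. For integers $n\ge0$ we have $1-n\ge\mathbf 1_{n=0}-\binom n2$. A forbidden pair lies in at most one tetrahedron and one link. Therefore

$$M-N+V\ge D/6.$$

Introduce a vacancy fugacity $z>1$, and put $J=\min_iJ_i$. If $J/k_BT\ge\ln z$, the reduced energy $E/k_BT-N\ln z$ exceeds that of a pattern by at least $(D/6)\ln z$. The same holds at $T=0$ on admissible configurations.

By the local classification, each incorrect cell lies within a bounded distance of a defect counted by $D$. The hypothesis thus holds with $\tau=c\ln z$, for a geometric constant $c>0$. There are consequently exactly eight phases whenever $z\ge z_0$ and $J/k_BT\ge\ln z$, where $z_0$ is an absolute constant.

It remains to fix the composition. Let $p_T$ be the limiting logarithm of the grand partition function per tetrahedron. It is convex in $\ln z$, and its slope is the filling. Separate each configuration into the vacancies that belong to a forbidden pair and an admissible remainder. Since $j$ vacancies of the first kind form at least $j/2$ forbidden pairs,

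$$p_0\le p_T\le p_0+4\ln\left(1+ze^{-J/2k_BT}\right).$$

Thus $p_T\to p_0$ as $T\to0$.

The function $p_0-\ln z$ is convex in $\ln z$ and positive. It tends to zero at large $z$ by Eq. (10) below. The slope of $p_0$ is therefore less than one and tends to one. Let $\rho_0$ be its right slope at $z_0$. Given $\rho\in(\rho_0,1)$, choose $z_1$ at which its left slope exceeds $\rho$.

By convergence of convex functions, the fugacity conjugate to $\rho$ lies in $(z_0,z_1)$ for all small $T$. For small $T$ we also have $J/k_BT\ge\ln z_1$. By the variational principle [12], periodic equilibrium states at filling $\rho$ are Gibbs states at this fugacity. The eight phases have equal filling by symmetry, which proves the low-temperature statement.

At high temperature, changing an $i$th NN changes the conditional vacancy probability of a site by at most $J_i/4k_BT$, for any $z$. Dobrushin's criterion [12] gives uniqueness when these influences sum to less than one, that is, when $k_BT>\frac34\sum_iJ_i$.

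### Expansion near saturation

We follow the high-fugacity method of Gaunt and Fisher [13], which Ref. [14] made rigorous for a class of lattice particles. Consider an admissible finite modification of a pattern with $m$ intact tetrahedra. Let $W$ be its set of off-pattern vacancies. We claim that $m\le3$ implies $|W|\le1$.

*Counting along rows.* A vacancy in $W$ reverses two components $s_i,s_j$ of the pattern. Let $\sigma$ be the pattern's constant value of $s_i$ on that $i$-row. By the link constraint, the next tetrahedron in direction $-\sigma\mathbf e_i$ is intact or also has $s_i$ reversed. Continuing along the row, we reach an intact tetrahedron. The $j$-row supplies a second one. This assigns a pair of intact tetrahedra to each vacancy in $W$.

The pair occupies opposite corners of a rectangle, with the vacancy at a third corner. If a vacancy at the fourth corner were assigned the same pair, the pattern values of both $s_i$ and $s_j$ would differ between the two intact tetrahedra. This is impossible, since one of them is constant on that plane. Hence $|W|\le\binom m2$, and $m\le3$ gives $|W|\le3$.

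*Counting in cubes.* We also have $m=\sum_c(2-n_c)$, where $n_c$ counts vacancies in cube $c$. A vacancy $v\in W$ excludes the pattern dumbbell from its own cube. Through its 1st and 3rd NN conflicts, it also excludes it from two other cubes. All three cubes meet the tetrahedron of $v$.

Their centres form an elementary fcc triangle, which is a face of exactly one tetrahedral hole. Different vacancies therefore give different triangles. Each cube of such a triangle has $n_c\le1$ unless it holds an off-pattern dumbbell.

If $|W|\ge2$ and there is no off-pattern dumbbell, two different triangles give $m\ge4$. If there is such a dumbbell, it is the only one, because $|W|\le3$. The pattern is symmetric under inversion through each cube centre, so the two triangles of this dumbbell contain four distinct other cubes. Again $m\ge4$, which proves the claim.

For $m\le3$, the modifications are therefore deletions from the pattern, or one off-pattern vacancy replacing its four conflicting pattern vacancies. The latter has $m=3$ and occurs in three ways per tetrahedron.

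Put $y=1/z$. In the convergent contour expansion, clusters above a sufficiently large fixed size contribute $O(y^4)$. The remaining terms are rational in $y$, and their coefficients through third order are fixed by the count just made. Hence

$$p_0=\ln z+\ln(1+y)+3y^3+O(y^4).\tag{10}$$

The Legendre transform $S/2R=\inf_z(p_0-\rho\ln z)$ has its minimum at $y=q+O(q^2)$ and gives Eq. (6). The same count shows that an off-pattern site is vacant with probability $\nu=y^3+O(y^4)$. Since $\rho=\eta+4\nu$, Eq. (7) follows.

### Superstructure reflections

In each pure phase, the mean vacancy occupation is $\nu$ on every Cu2 site, plus $\eta$ on the pattern. The uniform part contributes nothing at F-forbidden positions, and exponentially decaying fluctuations contribute only diffuse scattering. When $l$ differs in parity from $h$ and $k$, summing phase factors over the positions (9) gives the amplitude

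$$-8\eta\cos(2\pi hx)\sin(2\pi kx)\sin(2\pi lx).$$

Face-centring translations change only its sign, and the other twin interchanges $h$ and $k$. Averaging the two squared amplitudes gives Eq. (8).

# References

1. D. A. Keen and A. L. Goodwin, *Nature* **521**, 303 (2015).
2. L. Pauling, *J. Am. Chem. Soc.* **57**, 2680 (1935).
3. N. Roth, T. Zhu and B. B. Iversen, *IUCrJ* **7**, 673 (2020).
4. L. Karanović, D. Poleti, E. Makovicky, T. Balić-Žunić and M. Makovicky, *Can. Mineral.* **40**, 1437 (2002).
5. K.-K. Huynh et al., *Frustrated vacancy ordering creates novel quantum properties in Kutinaite, Ag₆Cu₁₄.₄As₇*, arXiv:2505.24447 (2025).
6. A. B. Harris and R. Sachidanandam, *Phys. Rev. B* **46**, 4944 (1992).
7. D. Poulin and M. B. Hastings, *Phys. Rev. Lett.* **106**, 080403 (2011).
8. B. Marcus and R. Pavlov, arXiv:1204.2612 (2012).
9. S. A. Pirogov and Ya. G. Sinai, *Theor. Math. Phys.* **25**, 1185 (1975); **26**, 39 (1976).
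10. M. Zahradník, *Commun. Math. Phys.* **93**, 559 (1984).
11. A. Mazel, I. Stuhl and Y. Suhov, arXiv:2112.14250.
12. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed. (De Gruyter, 2011).
13. D. S. Gaunt and M. E. Fisher, *J. Chem. Phys.* **43**, 2840 (1965).
14. I. Jauslin and J. L. Lebowitz, *Commun. Math. Phys.* **364**, 655 (2018).
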